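\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\def\R{\mathbb R}
\def\Q{\mathcal Q}
\DeclareMathOperator{\val}{val}

\title[Parsimony and exhaustive search]{Tree-faces of the Parsimony Polytope and the Optimality of Exhaustive Search.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic question in phylogenetics is whether a most parsimonious tree can be found
substantially faster than by trying all $(2n-5)!!$ trees. We show that, under the
strong exponential time hypothesis, it cannot: for no $\varepsilon>0$ is there an
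algorithm that handles $n$ binary sequences of length $m$ in time
$(n!)^{1-\varepsilon}m^{O(1)}$. The ordinary exponential time hypothesis already
excludes time $2^{o(n\log n)}m^{O(1)}$. The same bounds hold for Steiner trees in
the Hamming cube, and for maximum likelihood with weighted sites. The proof takes the
tree-faces and flags which Forcey, Keefe and Sands used for the balanced minimal
evolution polytope, and carries them to a polytope of parsimony scores. There we find
a face whose trees store $(1-o(1))\,n\log_2 n$ bits that the characters can read.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Phylogenetics} infers the ancestry of a set of species from the traits, usually
aligned genetic sequences, that we can observe today. Most of its methods give a
score to each possible tree and then ask for the tree with the best score. Two of the
most widely used scores are \emph{parsimony}, which counts the mutations that a tree
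requires, and \emph{likelihood}. Both lead to NP-hard problems. Here we ask the finer
question of how much of the space of trees an exact method can avoid.

Let $X$ be a set of $n\ge 3$ taxa. A \emph{binary tree} on $X$ is an unrooted tree
whose leaves are the elements of $X$ and whose other nodes have degree 3. A
\emph{partial character} is a function $\chi:Y\to\{0,1\}$ on a subset $Y\subseteq X$.
It is a \emph{character} if $Y=X$. An \emph{extension} of $\chi$ to a tree $T$ gives a
state, 0 or 1, to every node of $T$ and agrees with $\chi$ on $Y$. An edge whose ends
have different states is a \emph{change}. The \emph{parsimony score} $\ell(\chi,T)$ is
the least number of changes in an extension. Giving state 0 to all interior nodes shows
that $\ell(\chi,T)\le n$.

An instance of \emph{maximum parsimony} is a list of $m$ characters
$\chi_1,\dots,\chi_m$, with repeats written out, and an integer $K$. Equivalently, each
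taxon comes with a binary sequence of length $m$. The problem is to decide whether
some binary tree $T$ has
$$\sum_{h=1}^m \ell(\chi_h,T)\le K.$$
Fitch's algorithm \cite{Fitch} scores one tree in time $O(nm)$. There are
$(2n-5)!!\le 2^n n!$ binary trees, so exhaustive search takes time
$(n!)^{1+o(1)}m$.

For many problems with a search space of factorial size, such as the traveling
salesman problem, dynamic programming over subsets brings the time down to $2^{O(n)}$.
The open problem we address is whether that can be done for parsimony or, failing
that, whether one can at least save a fixed power of $n!$. A negative answer implies
P $\ne$ NP, so it needs a hypothesis. We use the two standard ones \cite{IP,IPZ}, in
which $N$ is the number of variables.
\begin{itemize}
\item The \emph{exponential time hypothesis} (ETH): there is a $\delta>0$ such that
3-SAT has no algorithm with running time $O(2^{\delta N})$.
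\item The \emph{strong exponential time hypothesis} (SETH): for each $\varepsilon>0$
there is a $k$ such that $k$-SAT has no algorithm with running time
$O(2^{(1-\varepsilon)N})$.
\end{itemize}

It helps to view parsimony as a linear program. To each binary tree $T$ attach the
vector $(\ell(\chi,T))_\chi\in\R^{2^n}$, with one coordinate for each character. We
call the convex hull of these vectors the \emph{parsimony polytope} $\Q_n$. A list of
characters is then a linear functional with non-negative integer coefficients, and
the best trees for that list are the trees on a \emph{face} of $\Q_n$.

We need a little more vocabulary. The \emph{restriction} $T|Y$ is the smallest subtree
of $T$ that contains $Y$, with its nodes of degree 2 suppressed. If $\chi$ has domain
$Y$ then $\ell(\chi,T)=\ell(\chi,T|Y)$. A \emph{cherry} is a pair of leaves with a
common neighbor; in a tree with only two leaves we count those two as a cherry. An
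edge \emph{separates} two sets of leaves if they lie on opposite sides of it. A
\emph{split} is a partition of $X$ into two parts, and $T$ \emph{displays} it if some
edge separates the parts. For $S\subseteq X$ we write $\chi_S$ for the character that
is 1 exactly on $S$. The symbol $\log$ denotes the logarithm to base 2.

\section{New Results}

The main result is Theorem~\ref{t:main}. Under SETH, no algorithm for maximum
parsimony runs in time $(n!)^{1-\varepsilon}m^{O(1)}$, for any $\varepsilon>0$. Thus
exhaustive search has the best possible exponent. Under ETH there is no algorithm with
running time $2^{o(n\log n)}m^{O(1)}$, and in particular none that is single
exponential in $n$. Both statements hold for two states and no missing data.

The structural result behind this is Theorem~\ref{t:csp}. It gives a face of $\Q_n$
on which almost every leaf acts as a variable with a large range of values, and on
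which any constraint among a few variables can be written as a list of characters.

In Corollary~\ref{c:steiner} we pass to Steiner trees in the Hamming cube and in the
rectilinear metric. In Corollary~\ref{c:ml} we obtain the same lower bounds for maximum
likelihood, when the number of copies of each site pattern is given in binary.

\section{Previous results}

Maximum parsimony was shown to be NP-hard by Foulds and Graham \cite{FG}; see also Day,
Johnson and Sankoff \cite{DJS}. Maximum likelihood was shown to be NP-hard by Chor and
Tuller \cite{CT} and by Roch \cite{Roch}. For the hardness of approximating the related
Steiner problems see \cite{FGK}. The reduction from vertex cover in \cite{DJS} uses
one taxon for each edge of the graph. Under ETH it excludes time $2^{o(n)}$, and it
can give no more, since vertex cover has single exponential algorithms. To our
knowledge no bound beyond $2^{\Omega(n)}$ was known. Table~\ref{facts} compares the
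earlier results with ours.

On the side of algorithms, branch-and-bound \cite{HP,AN} works well on many data sets,
but has no known worst-case bound of the form $(n!)^{1-\varepsilon}m^{O(1)}$. The
algorithm of Dreyfus and Wagner \cite{DW}, run on the $m$-cube, takes time
$3^n2^{O(m)}$, so it helps only for short sequences. By contrast, criteria that add up
the scores of quartets can be optimized by dynamic programming over splits \cite{BS},
which takes time $2^{O(n)}$ when all splits are allowed.

\begin{table}[ht]
\small
\begin{tabular}{|l|c||c|c|}
\hline
problem & earlier hardness & new, under ETH & new, under SETH\\
\hline\hline
\rule{0pt}{2.6ex}maximum parsimony & $2^{\Omega(n)}$ under ETH & $(n!)^{\Omega(1)}$ & $(n!)^{1-o(1)}$\\
\hline
\rule{0pt}{2.6ex}Hamming Steiner tree & $2^{\Omega(n)}$ under ETH & $(n!)^{\Omega(1)}$ & $(n!)^{1-o(1)}$\\
\hline
\rule{0pt}{2.6ex}weighted likelihood & NP-hard & $(n!)^{\Omega(1)}$ & $(n!)^{1-o(1)}$\\
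\hline
\end{tabular}
\medskip
\caption{Lower bounds on the dependence of the running time on $n$, when the
dependence on the input length is polynomial. In the first two rows the last column
is matched by exhaustive search.\label{facts}}
\end{table}

Lower bounds of the shape $2^{\Omega(n\log n)}$ under ETH are known in other settings.
They were studied systematically by Lokshtanov, Marx and Saurabh \cite{LMS}, and were
proved for subgraph isomorphism by Cygan et al.\ \cite{Cygan}. The closest to our
problem is the bound of Kim and Gon\c{c}alves \cite{KG} for ordering constraints on
four elements, where the position of an element also carries logarithmically many
bits. These bounds leave the constant in the exponent undetermined. Packing many
Boolean variables into one variable with a large range is a standard device
\cite{Traxler}.

Our method comes from the work of Forcey, Keefe and Sands \cite{FKS} on the balanced
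minimal evolution (BME) polytope, which extends the clade-faces of Haws, Hodge and
Yoshida \cite{HHY}. We take two ideas from it. The first is the \emph{tree-face}
\cite[Theorem 4.3]{FKS}: a set of compatible splits gives a functional that is
minimized precisely by the trees displaying them all. The second is the use of
\emph{flags} \cite[Section 6]{FKS}: one descends through a chain of faces, and each new
inequality has to be valid only on the face before it. For parsimony the first idea
reduces to a classical fact about compatible characters. The second lets us use
identities for $\ell$ that fail on general trees.

It is also well known that a cherry with two different states behaves like a leaf with
missing data. Used directly, that device doubles the number of leaves, and so halves
the exponent. The new step here is to prescribe a large set of leaves that must be
matched into cherries, without prescribing the matching. Then both leaves of a cherry
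carry information.

\section{Connection to Satisfiability}

We begin with three rules for parsimony scores. All are known: see \cite{SS} for the
first two and \cite{Steel} for the third. We write $\chi-x$ for the partial character
obtained by removing $x$ from the domain of $\chi$.

\begin{lemma}\label{l:rules}
Let $T$ be a binary tree on $X$, let $Y\subseteq X$, and let $\chi:Y\to\{0,1\}$.
\begin{enumerate}
\item[(i)] \emph{(Split rule.)} If $\chi$ takes both values then $\ell(\chi,T)\ge1$,
with equality if and only if an edge of $T$ separates $\chi^{-1}(0)$ from
$\chi^{-1}(1)$.
\item[(ii)] \emph{(Cherry rule.)} If $\{x,y\}$ is a cherry of $T|Y$ then
$$\ell(\chi,T)=\begin{cases}\ell(\chi-y,T)&\text{if }\chi(x)=\chi(y),\\
1+\ell(\chi-x-y,T)&\text{if }\chi(x)\ne\chi(y).\end{cases}$$
\item[(iii)] \emph{(Sum rule.)} The sum of $\ell(\psi,T)$ over all
$\psi:Y\to\{0,1\}$ is a number $s_{|Y|}$ which depends only on $|Y|$.
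\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition.

For (ii) we may replace $T$ by $T|Y$. The case $|Y|=2$ is clear, so let $v$ be the
common neighbor of $x$ and $y$. A leaf outside the domain of a partial character can
copy the state of its neighbor, and so costs nothing. If $\chi(x)\ne\chi(y)$ then
exactly one of the edges $vx$ and $vy$ is a change, whatever the state of $v$. Removing
$x$ and $y$ from the domain therefore saves exactly one change. If $\chi(x)=\chi(y)$,
take an optimal extension of $\chi-y$ in which $y$ copies $v$. If the state of $v$ is
not $\chi(x)$, switch the states of $v$ and $y$. This removes the change on $vx$ and
creates at most one change, on the third edge at $v$. We now have an extension of
$\chi$, so $\ell(\chi,T)\le\ell(\chi-y,T)$. The reverse inequality is trivial.

For (iii) we use induction on $L=|Y|$, starting from $s_0=s_1=0$. For $L\ge2$, apply
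(ii) to a cherry of $T|Y$. The sum is $s_{L-1}+2(2^{L-2}+s_{L-2})$, which does not
depend on $T$.
\end{proof}

Adding the split rule over the splits of a non-binary tree $t$ gives a functional
minimized exactly by the binary refinements of $t$. These are the tree-faces of $\Q_n$.
We will cut out a face of this kind inside another face, which we describe first.

\begin{defi}\label{d:leaves}
Fix integers $q\ge1$ and $D\ge2$, and disjoint non-empty sets $V_1,\dots,V_q$ of even
size. Their elements are called \emph{tokens}. The leaf set $X$ consists of the tokens,
the \emph{anchors} $a_{i,p}$ and $a'_{i,p}$ for $1\le i\le q$ and $0\le p<D$, and two
more leaves $\rho$ and $\rho'$. Thus
\begin{equation}\label{e:n}
n=\sum_{i=1}^q|V_i|+2qD+2.
\end{equation}
The \emph{blocks} are the sets $V_i$, the pairs $\{a_{i,p},a'_{i,p}\}$, and the pair
$\{\rho,\rho'\}$. Each block $B$ is divided into two halves $B^+$ and $B^-$ of equal
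size. The division of the sets $V_i$ is part of the data, and is called a
\emph{halving}. A binary tree on $X$ is \emph{paired} if every leaf forms a cherry with
a leaf in the opposite half of its own block.
\end{defi}

\begin{prop}\label{p:paired}
The paired trees are exactly the binary trees which minimize
$$f_1(T)=\sum_{B}\ \sum_{x\in B^+,\ y\in B^-}\ell(\chi_{\{x,y\}},T).$$
\end{prop}

\begin{proof}
We have $n\ge8$. A term of the sum equals 1 if $\{x,y\}$ is a cherry of $T$, and
equals 2 otherwise. Distinct cherries are disjoint, so at most $n/2$ terms equal 1.
There are exactly $n/2$ such terms if and only if $T$ is paired, and paired trees
exist.
\end{proof}

On this first face we can ignore most of the leaves. Call a partial character
\emph{admissible} if its domain has at most one leaf in each block.

\begin{prop}\label{p:silence}
For each admissible $\chi:Y\to\{0,1\}$ there is an explicit character
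$\widehat\chi$ on $X$ such that every paired tree $T$ satisfies
$$\ell(\widehat\chi,T)=\ell(\chi,T)+\frac n2-|Y|.$$
\end{prop}

\begin{proof}
If a block $B$ misses $Y$, let $\widehat\chi$ be 1 on $B^+$ and 0 on $B^-$. If
$B\cap Y=\{y\}$, give the state $\chi(y)$ to $y$ and to the whole half of $B$ opposite
to $y$. Give the state $1-\chi(y)$ to the other leaves in the half that contains $y$.

Let $T$ be paired. Each $y\in Y$ lies in a cherry whose two leaves have state
$\chi(y)$. Each of the other $n/2-|Y|$ cherries has two different states, however the
halves are matched. Apply the cherry rule to each cherry in turn. It removes the
partner of each $y\in Y$ at no cost, and removes each of the other cherries at cost 1.
What remains is $\chi$.
\end{proof}

Next we impose a set of splits. Let $X_i$ consist of $V_i$ and all the anchors
$a_{i,p},a'_{i,p}$ with first index $i$. For $1\le p\le D-2$, let $\sigma_{i,p}$ be the
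partial character which is 1 on $a_{i,0},\dots,a_{i,p}$ and 0 on
$a_{i,p+1},\dots,a_{i,D-1},\rho$. It is admissible.

\begin{defi}\label{d:framed}
A paired tree $T$ is \emph{framed} if it displays the split $\{X_i,X\setminus X_i\}$
for every $i$, and if $\ell(\sigma_{i,p},T)=1$ for all $i$ and all $1\le p\le D-2$.

Root a framed tree at the leaf $\rho$. For $1\le p\le D-1$ let $v_{i,p}$ be the most
recent common ancestor of $a_{i,0}$ and $a_{i,p}$. The \emph{value} $\val_T(u)$ of a
token $u\in V_i$ is the number of $p\in\{1,\dots,D-1\}$ such that $u$ is not a
descendant of $v_{i,p}$.
\end{defi}

In a framed tree some edge has $a_{i,0},\dots,a_{i,p}$ below it but not $a_{i,p+1}$,
for each $1\le p\le D-2$. So $v_{i,p+1}$ is an ancestor of $v_{i,p}$. It follows that,
for $u\in V_i$ and $1\le p\le D-1$,
\begin{equation}\label{e:threshold}
\val_T(u)\ge p\quad\text{if and only if}\quad u\text{ is not a descendant of }v_{i,p}.
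\end{equation}

A \emph{valuation} is any function from the tokens to $\{0,\dots,D-1\}$. It is
\emph{balanced} if, for every $i$, each value is taken equally often on $V_i^+$ and on
$V_i^-$. The zero valuation is balanced.

\begin{prop}\label{p:framed}
The valuations $\val_T$ of framed trees $T$ are exactly the balanced valuations. Among
the paired trees, the framed trees are exactly those which minimize
$$f_2(T)=\sum_{i=1}^q\ell(\chi_{X_i},T)+\sum_{i=1}^q\sum_{p=1}^{D-2}
\ell(\widehat\sigma_{i,p},T).$$
\end{prop}

\begin{proof}
In a framed tree the two tokens of a cherry lie in opposite halves of one block. They
have the same interior ancestors, and hence the same value. So $\val_T$ is balanced.

Conversely, given a balanced valuation, match each token of $V_i^+$ with a token of
$V_i^-$ having the same value, and make each matched pair a cherry. We build a rooted
tree on $X_i$ by starting with the cherry $\{a_{i,0},a'_{i,0}\}$ and repeatedly joining
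one more cherry to the current tree at a new root. The order is: the token cherries of
value 0, then $\{a_{i,1},a'_{i,1}\}$, then the token cherries of value 1, and so on,
ending with $\{a_{i,D-1},a'_{i,D-1}\}$ and the token cherries of value $D-1$. Join these
$q$ rooted trees and the cherry $\{\rho,\rho'\}$ into a binary tree in any way. The
result is framed. A token of value $s$ in $V_i$ is a descendant of $v_{i,p}$ exactly
when $p>s$, so the tree has the given valuation.

In particular framed trees exist. By the split rule and Proposition~\ref{p:silence},
each term of $f_2$ has a lower bound on paired trees, and all these bounds are attained
together precisely by the framed trees.
\end{proof}

On this second face, one character can test several tokens at once. For a framed tree
$T$, let $\theta_p(u)$ be 1 if $\val_T(u)\ge p$ and 0 otherwise.

\begin{prop}\label{p:and}
Let $j\ge1$. Let $u_1,\dots,u_j$ be tokens in distinct blocks
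$V_{i_1},\dots,V_{i_j}$, and let $p_1,\dots,p_j\in\{1,\dots,D-1\}$. Let $\tau$ be the
partial character which is 1 on $\rho,u_1,\dots,u_j$ and is 0 on $a_{i_h,0}$ and
$a_{i_h,p_h}$ for $1\le h\le j$. Then $\tau$ is admissible, and every framed tree $T$
satisfies
$$\ell(\tau,T)=j+1-\prod_{h=1}^j\theta_{p_h}(u_h).$$
\end{prop}

\begin{proof}
The $3j+1$ leaves in the domain lie in distinct blocks. Fix $h$, and write $u=u_h$,
$a=a_{i_h,0}$ and $b=a_{i_h,p_h}$. These are the only leaves of the domain in
$X_{i_h}$, and an edge of $T$ separates $X_{i_h}$ from all other leaves. We apply the
cherry rule to these three leaves, using \eqref{e:threshold}.

If $\theta_{p_h}(u)=1$ then $\{a,b\}$ is a cherry of the restricted tree. We remove $b$
at no cost. Now $\{u,a\}$ is a cherry with different states, and we remove it at cost
1. None of the three leaves remains.

If $\theta_{p_h}(u)=0$ then $u$ forms a cherry with $a$ or with $b$ in the restricted
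tree. We remove this cherry at cost 1. One of the three leaves remains, and it has
state 0.

Doing this for every $h$ costs $j$. It leaves $\rho$, with state 1, together with one
leaf of state 0 for each $h$ such that $\theta_{p_h}(u_h)=0$. This partial character
has score 0 if there is no such $h$, and score 1 otherwise.
\end{proof}

A \emph{constraint} of arity $j\ge1$ consists of tokens $u_1,\dots,u_j$ in distinct
blocks, together with a function $g:\{0,\dots,D-1\}^j\to\{0,1\}$. A valuation
\emph{violates} the constraint if $g$ equals 1 on the values of these tokens.

\begin{prop}\label{p:constraint}
For each constraint of arity $j$ there is a list of at most $2(16D)^j$ characters whose
total score on every framed tree $T$ is
$$\kappa+g(\val_T(u_1),\dots,\val_T(u_j)),$$
where the integer $\kappa$ does not depend on $T$. The list and $\kappa$ can be
computed in time polynomial in $n$ and $(16D)^j$.
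\end{prop}

\begin{proof}
We have $\theta_0=1$ and $\theta_D=0$, and
$$g(\val_T(u_1),\dots,\val_T(u_j))=\sum_{(p_1,\dots,p_j)\in g^{-1}(1)}\
\prod_{h=1}^j\bigl(\theta_{p_h}(u_h)-\theta_{p_h+1}(u_h)\bigr).$$
Expanding gives at most $(2D)^j$ terms. Each term is a constant, or is $\pm\Theta$,
where $\Theta$ is a product as in Proposition~\ref{p:and} for a non-empty subset of the
tokens $u_1,\dots,u_j$. Let $\tau$ be the partial character for $\Theta$, and let $Y$
be its domain.

For a term $-\Theta$ we put $\widehat\tau$ on the list. By
Propositions~\ref{p:silence} and~\ref{p:and}, its score on framed trees is a constant
minus $\Theta$. For a term $+\Theta$ we put on the list all the characters
$\widehat\psi$, where $\psi:Y\to\{0,1\}$ and $\psi\ne\tau$. Each such $\psi$ is
admissible, and by the sum rule their scores add up to $s_{|Y|}-\ell(\tau,T)$. So the
total score of the $\widehat\psi$ on framed trees is a constant plus $\Theta$.

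Each term uses at most $2^{3j+1}$ characters, and $(2D)^j2^{3j+1}=2(16D)^j$. All the
constants are given by the formulas above.
\end{proof}

Now we combine the three functionals of our flag into a single list of characters.

\begin{theorem}\label{t:csp}
Suppose we are given the data of Definition~\ref{d:leaves} and $E\ge1$ constraints of
arity at most $k$. In time polynomial in $n$, $E$ and $(16D)^k$ we can compute an
integer $K$ and a list of
$$m\le n^4\bigl(2nE(16D)^k+1\bigr)$$
characters on $X$ with the following property. The least total score of a binary tree
is $K$ plus the least number of constraints violated by a balanced valuation.
\end{theorem}

\begin{proof}
Let $f_3$ be the total score of the lists that Proposition~\ref{p:constraint} gives for
the $E$ constraints, and let $\kappa_3$ be the sum of their constants. Let $m_1$, $m_2$
and $m_3$ be the numbers of characters in $f_1$, $f_2$ and $f_3$. Then
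$$m_1\le n^2/4,\qquad m_2\le qD\le n,\qquad m_3\le 2E(16D)^k,$$
and $0\le f_h(T)\le nm_h$ for $h=1,2,3$ and every $T$. Put
$$W_2=nm_3+1,\qquad W_1=W_2(nm_2+1),\qquad f=W_1f_1+W_2f_2+f_3.$$
Repeating characters makes $f$ the total score of a list. Its length is
$$W_1m_1+W_2m_2+m_3\le W_2\bigl((n^2+1)n^2/4+n+1\bigr)\le n^4W_2,$$
as required.

The functions $f_h$ take integer values, and we have $f_3<W_2$ and $W_2f_2+f_3<W_1$ on
all trees. So a tree which minimizes $f$ must minimize $f_1$, and must minimize $f_2$
among the minimizers of $f_1$. By Propositions~\ref{p:paired} and~\ref{p:framed}, it is
framed.

Let $\kappa_1$ and $\kappa_2$ be the values of $f_1$ and $f_2$ on framed trees. They can
be computed from any one framed tree. Put $K=W_1\kappa_1+W_2\kappa_2+\kappa_3$. For a
framed tree $T$, the score $f(T)$ is $K$ plus the number of constraints violated by
$\val_T$. By Proposition~\ref{p:framed}, $\val_T$ ranges over exactly the balanced
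valuations.
\end{proof}

We will choose the parameters so that almost all leaves are tokens and
$\log D=(1-o(1))\log n$. This leads to the main theorem.

\begin{theorem}\label{t:main}
Consider maximum parsimony for $n$ taxa and $m$ binary characters.
\begin{enumerate}
\item[(a)] Assume SETH. For every $\varepsilon\in(0,1)$ there is a constant $c$ such
that no algorithm solves all instances with $m\le n^c$ in time
$O((n!)^{1-\varepsilon})$.
\item[(b)] Assume ETH. There is a $\gamma>0$ such that no algorithm solves all
instances with $m\le n^{10}$ in time $O((n!)^{\gamma})$.
\end{enumerate}
In particular, SETH excludes running time $(n!)^{1-\varepsilon}m^{O(1)}$ for every
$\varepsilon>0$, and ETH excludes running time $2^{o(n\log n)}m^{O(1)}$.
\end{theorem}

We prove this in Section~\ref{s:proof}. The theorem applies to every larger alphabet
too, such as the four bases of DNA. Indeed, extra states do not lower the score of a
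binary character, because replacing them all by 0 creates no new change. Here are two
further consequences.

\begin{coro}\label{c:steiner}
The bounds of Theorem~\ref{t:main} hold for the problem of finding the length of a
shortest Steiner tree on $n$ terminals in $\{0,1\}^m$, both in the Hamming cube and in
$\R^m$ with the $\ell_1$ metric.
\end{coro}

\begin{proof}
If we allow edges of length zero, a Steiner tree is a binary tree on the terminals
together with a position for each interior node. In the cube, the best positions for a
given tree are optimal extensions of the $m$ coordinate characters. So the shortest
length is the least parsimony score. In $\R^m$, choose $t$ uniformly in $(0,1)$ and
round each coordinate to 1 if it exceeds $t$, and to 0 otherwise. This fixes the
terminals and does not increase the expected length, so the optimum is the same.
\end{proof}

For likelihood we use the symmetric model with a fixed number $r\ge2$ of states. The
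case $r=2$ is the Cavender--Farris--Neyman model, and $r=4$ is the Jukes--Cantor model.
One node receives a uniformly random state. Along each edge $e$, independently, the
state changes with probability $p_e\in[0,1-1/r]$, to a uniformly random different
state. The sites are independent, and the numbers $p_e$ are the same at all sites. The
\emph{log-likelihood} of a tree is the natural logarithm of the probability of the
data, maximized over the numbers $p_e$. In the \emph{weighted} problem, the input lists
the site patterns with their multiplicities written in binary.

\begin{coro}\label{c:ml}
Consider the weighted problem, with input length $L$, of finding a binary tree whose
log-likelihood is within 1 of the maximum. Under SETH it has no algorithm with running
time $(n!)^{1-\varepsilon}L^{O(1)}$, for any $\varepsilon>0$. Under ETH it has none with
running time $2^{o(n\log n)}L^{O(1)}$.
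\end{coro}

\begin{proof}
We add many constant sites, as in \cite{SP,Roch}, and keep track of the constants. Take
a list of $m$ binary characters, not all of which are constant functions, and let $f(T)$
be its total score. Then $1\le f(T)\le nm$. Put
$$R=10nm\ln(rnm),\qquad M=(rnm)^{30nm},$$
so that $\ln M=3R$ and $M$ has polynomially many bits. Add $M$ copies of the all-zero
character. Let $\Lambda(T)$ be the log-likelihood of $T$ plus $M\ln r$. We claim that
\begin{equation}\label{e:ml}
|\Lambda(T)+f(T)\ln M|\le R.
\end{equation}

For the lower bound, set every $p_e=1/M$. There are fewer than $2n$ edges. An optimal
extension of a character $\chi$ has probability at least
$r^{-1}(rM)^{-\ell(\chi,T)}2^{-2n}$. The all-zero character has probability at least
$r^{-1}(1-1/M)^{2n}\ge r^{-1}e^{-4n/M}$. Therefore
$$\Lambda(T)\ge-f(T)\ln M-4nm\ln r-4n\ge-f(T)\ln M-R.$$

For the upper bound, take any edge probabilities and let $p$ be the largest of them. We
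may assume $p>0$, since otherwise the data have probability 0. A character $\chi$ has
at most $r^n$ extensions using $r$ states, each with at least $\ell(\chi,T)$ changes. So
its probability is at most $r^np^{\ell(\chi,T)}$. Two leaves joined by a path $\pi$ have
different states with probability
$$\Bigl(1-\frac1r\Bigr)\Bigl(1-\prod_{e\in\pi}\Bigl(1-\frac{r\,p_e}{r-1}\Bigr)\Bigr)
\ge\max_{e\in\pi}p_e.$$
Every edge lies on such a path. So, by the symmetry between the states, the all-zero
character has probability at most $(1-p)/r\le e^{-p}/r$. Therefore
\begin{align*}
\Lambda(T)&\le nm\ln r+\max_{p>0}\bigl(f(T)\ln p-Mp\bigr)\\
&\le nm\ln r+f(T)\ln f(T)-f(T)\ln M\ \le\ R-f(T)\ln M.
\end{align*}
This proves \eqref{e:ml}.

If $f(T')>f(T)$, then \eqref{e:ml} gives $\Lambda(T')\le\Lambda(T)-R<\Lambda(T)-1$. So a
tree whose log-likelihood is within 1 of the maximum is a most parsimonious tree. We
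can compute its score in polynomial time, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Enumeration}\label{s:count}

In this section $k\ge3$ and $\Delta\ge1$ are fixed, and $N$ is large. We are given a
formula $\varphi$ in conjunctive normal form on $N$ variables. Each clause has between
1 and $k$ literals, and each variable occurs in at most $\Delta$ clauses. We turn
$\varphi$ into an input for Theorem~\ref{t:csp}, and count what is needed. Implied
constants may depend on $k$ and $\Delta$.

\subsection{Number of leaves.}
Put
$$b=\lfloor\log N-3\log\log N\rfloor,\qquad D=2^b,\qquad q=bk\Delta.$$
Divide the variables into $\lceil N/b\rceil$ groups of size at most $b$, and make one
token for each group. The binary digits of the value of a token give truth values to
the variables in its group; surplus digits are ignored.

Call two groups adjacent if some clause has a variable in each. A group is adjacent to
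at most $b\Delta(k-1)<q$ others. So we can greedily color the groups with $q$ colors in
such a way that adjacent groups get different colors. Let $V_i$ consist of the tokens
of color $i$ and either $D$ or $D+1$ \emph{spare} tokens, whichever makes $|V_i|$ even.

By \eqref{e:n},
$$N/b\le n\le\lceil N/b\rceil+q(3D+1)+2.$$
Since $qD=O(N/\log^2N)$, the anchors and spare tokens are a vanishing fraction of the
leaves. We conclude that
\begin{equation}\label{e:count}
n=(1+o(1))\frac{N}{\log N}\qquad\text{and}\qquad n!\le n^n\le2^{(1+o(1))N}.
\end{equation}

\subsection{Number of characters.}
A clause involves at most $k$ tokens, and they have different colors. So it defines a
constraint of arity at most $k$, violated exactly when the clause is false. We may
assume that $\varphi$ has at least one clause. The number of constraints is
$E\le\Delta N=O(n\log n)$, and $D\le n$. For any halving, Theorem~\ref{t:csp} therefore
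produces, in time polynomial in $N$, a list of $m=O(n^{k+6}\log n)$ characters. For
large $N$ we have
\begin{equation}\label{e:m}
m\le n^{k+7}.
\end{equation}

\subsection{Number of halvings.}
A satisfying assignment need not give a balanced valuation for a halving chosen in
advance. However, there are at most $2^n$ halvings, and $2^n=2^{o(N)}$ by
\eqref{e:count}. So we can afford to try them all.

\begin{prop}\label{p:halving}
The formula $\varphi$ is satisfiable if and only if, for some halving, the list of
characters and the integer $K$ given by Theorem~\ref{t:csp} admit a binary tree of
total score at most $K$.
\end{prop}

\begin{proof}
If there is such a tree, then by Theorem~\ref{t:csp} some valuation violates no
constraint. Its digits satisfy $\varphi$.

Conversely, a satisfying assignment gives values to the tokens that are not spare, and
these values violate no constraint. Fix $i$. At most $D$ values now occur an odd number
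of times in $V_i$. Give each of these values to one spare token of $V_i$. Since $|V_i|$
is even, an even number of spare tokens remain, and we give them the value 0. Now every
value occurs an even number of times in $V_i$. Put half of the tokens of each value in
$V_i^+$ and the rest in $V_i^-$. For this halving the valuation is balanced, so by
Theorem~\ref{t:csp} the least total score is $K$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

To reach formulas with boundedly many occurrences of each variable we use the
sparsification lemma of Impagliazzo, Paturi and Zane \cite{IPZ}, in the following form
\cite{IP}.

\begin{lemma}[Sparsification]\label{l:sparse}
For every $k\ge3$ and $\delta>0$ there are a constant $\Delta$ and an algorithm with
the following property. Given a $k$-CNF formula on $N$ variables, it runs in time
$2^{\delta N}N^{O(1)}$ and outputs at most $2^{\delta N}$ formulas in $k$-CNF on the same
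variables. In each of them every variable occurs in at most $\Delta$ clauses. The input
is satisfiable if and only if one of the outputs is satisfiable.
\end{lemma}

Both parts of the theorem follow from one statement, which needs no hypothesis.

\begin{lemma}\label{l:transfer}
Let $k\ge3$ and $\gamma>0$. Suppose that maximum parsimony with $m\le n^{k+7}$ binary
characters can be solved in time $O((n!)^\gamma)$. Then, for every $\eta>0$, $k$-SAT on
$N$ variables can be solved in time $O(2^{(\gamma+\eta)N})$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:sparse} with $\delta=\eta/2$. An output formula with no clauses, or
with an empty clause, is decided at once. For each other output formula, carry out the
construction of Section~\ref{s:count}. For each halving, run the assumed algorithm on
the resulting instance of maximum parsimony. This is allowed by \eqref{e:m}. Accept the
formula if one of these runs accepts. By Proposition~\ref{p:halving} and
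Lemma~\ref{l:sparse}, this decides satisfiability.

There are at most $2^{\eta N/2}$ formulas, and $2^{o(N)}$ halvings for each. By
\eqref{e:count}, building and solving one instance takes time
$$N^{O(1)}+O((n!)^\gamma)\le2^{(\gamma+o(1))N}.$$
The total time is $2^{(\gamma+\eta/2+o(1))N}$, which is $O(2^{(\gamma+\eta)N})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Part (a).} Given $\varepsilon$, SETH provides a $k\ge3$ such that $k$-SAT cannot
be solved in time $O(2^{(1-\varepsilon/2)N})$. Put $c=k+7$. An algorithm as in (a)
would contradict this choice of $k$, by Lemma~\ref{l:transfer} with
$\gamma=1-\varepsilon$ and $\eta=\varepsilon/2$.

\emph{Part (b).} ETH provides a $\delta>0$ such that 3-SAT cannot be solved in time
$O(2^{\delta N})$. Apply Lemma~\ref{l:transfer} with $k=3$ and $\gamma=\eta=\delta/2$.

Finally, when $m$ is bounded by a fixed power of $n$, a factor $m^{O(1)}$ is
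$(n!)^{o(1)}$. So an algorithm with running time $(n!)^{1-\varepsilon}m^{O(1)}$
contradicts (a) for $\varepsilon/2$, and one with running time
$2^{o(n\log n)}m^{O(1)}$ contradicts (b).
\end{proof}

\section{Future work}

Our instances have sequences of polynomial length. Some length is necessary, since for
$m=o(n\log n)$ the algorithm of \cite{DW} runs in time $(n!)^{o(1)}$. It would be good
to know whether Theorem~\ref{t:main} holds already for $m=n^{1+o(1)}$.

Corollary~\ref{c:ml} uses an exponentially large number of constant sites, written in
binary. We have not proved the same bound for likelihood when every site is written
out.

Lastly, our proof does not settle the corresponding question for the BME problem, whose
polytope suggested the method. That problem is NP-hard, even to approximate \cite{FJ},
and exact methods for it are being actively developed \cite{CPB,LS}. Its polytope has
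the tree-faces that we need. But each of its coordinates involves only two leaves, so
a substitute for Proposition~\ref{p:constraint} would require a new idea.

\end{document}
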